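\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\newtheorem*{restateA}{Theorem~\ref{thm:main}}
\newtheorem*{restateB}{Theorem~\ref{thm:diff}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Short Proofs of Non-uniformity for Omega Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bienvenu, Csima, and Harrison-Trainor proved that no algorithm converts an index for a Martin-L\"of random left-c.e.\ real $\alpha\in[0,1]$ into an optimal prefix-free machine with halting probability~$\alpha$. We replace their priority construction by an explicit formula for the counterexample. The same formula handles algorithms that may change their mind finitely often. We also give a short proof of their non-uniformity theorem for differences of left-c.e.\ reals, and show that it remains true for random inputs.
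\end{abstract}

\section{Introduction}

A \emph{prefix-free machine}, or just a \emph{machine}, is a partial computable map $M$ from binary strings to binary strings whose domain contains no string together with a proper extension of it. Write $K_M(x)$ for the length of a shortest $p$ with $M(p)=x$. A machine $U$ is \emph{optimal} if every machine $M$ admits a constant $c$ with $K_U\leq K_M+c$. Machines that are universal by adjunction are optimal, so the negative results below apply to them as well. We fix an effective list $(M_i)$ of all machines.

A real is \emph{left-c.e.}\ if it is the limit of a computable non-decreasing sequence of rationals, and an \emph{index} for the real is a program for such a sequence. A real is \emph{right-c.e.}\ if its negative is left-c.e. Throughout, \emph{random} means Martin-L\"of random; see \cite{DH} for background.

\subsection{Omega numbers}

The \emph{halting probability} of a machine $M$ is the left-c.e.\ real
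\[
\Omega_M=\sum_{p\in\dom(M)}2^{-|p|}.
\]
Chaitin~\cite{Chaitin} showed that $\Omega_U$ is random when $U$ is optimal. Conversely, by work of Solovay, of Calude, Hertling, Khoussainov, and Wang~\cite{CHKW}, and of Ku\v{c}era and Slaman~\cite{KS}, each random left-c.e.\ real in $[0,1]$ is the halting probability of an optimal machine. Whether that machine can be found effectively was recorded as an open question in Barmpalias's survey~\cite{Barmpalias}, and was settled in~\cite{BCH}.

\begin{theorem}[{Bienvenu, Csima, and Harrison-Trainor \cite[Theorem 1.2]{BCH}}]\label{thm:main}
No partial computable function $f$ has the following property: for every index $e$ of a random left-c.e.\ real $\alpha\in[0,1]$, the value $f(e)$ is defined, $M_{f(e)}$ is optimal, and $\Omega_{M_{f(e)}}=\alpha$.
\end{theorem}

The proof in \cite{BCH}, which is the only earlier one we know, is a finite injury construction. It defeats each possible optimality constant by a separate requirement, with four states and its own restraint on the growth of~$\alpha$. Our purpose is to give a proof with no requirements, restraints, or injury. We fix, once and for all, a row of shrinking intervals that approach a random real. An optimal machine cannot pass through all of them, because its domain would then be decidable. We put $\alpha$ at a random point of the first interval that the machine misses.

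Three ideas are retained from \cite{BCH}: the use of the recursion theorem, the use of reals $q\Omega+r$ to keep $\alpha$ random while waiting for the machine, and the fact that slow growth shuts out short programs. Feeding a real in small portions so as to make the domain of a machine decidable goes back to Downey and LaForte~\cite{DL}, who built a non-computable left-c.e.\ real that is the halting probability only of machines with decidable domain. The simplification here is that the portions can be chosen in advance, independently of the machine and of any optimality constant.

A one-line change gives the stronger result of \cite[Section 2.2]{BCH} that the oracle $\emptyset'$ does not help. We prove this in Section~\ref{sec:limit}.

\subsection{Differences of left-c.e.\ reals}

Barmpalias and Lewis-Pye~\cite{BL} showed that each non-computable left-c.e.\ real $\alpha$ has a left-c.e.\ partner $\beta$ for which $\alpha-\beta$ is neither left-c.e.\ nor right-c.e. They asked if $\beta$ can be found effectively, and \cite[Theorem 1.4]{BCH} says that it cannot. Since random reals are non-computable, that result is contained in the following one, whose proof is also short.

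\begin{theorem}\label{thm:diff}
No partial computable function $f$ has the following property: for every index $e$ of a random left-c.e.\ real $\alpha\in[0,1]$, the value $f(e)$ is defined and is an index of a left-c.e.\ real $\beta$ for which $\alpha-\beta$ is neither left-c.e.\ nor right-c.e.
\end{theorem}

\noindent This qualifies the remark in \cite[Section 1.2]{BCH} that the argument of \cite{BL} is uniform in the random case. That argument takes $\beta=\alpha+\delta$ for one fixed real $\delta$, but by Theorem~\ref{thm:diff} an index for $\beta$ cannot be computed from an index for~$\alpha$.

\section{Omega Numbers}

Apart from Kleene's recursion theorem, this section uses three standard facts.

\begin{itemize}
\item[(F1)] \emph{There is a random left-c.e.\ real $\Omega\in(0,1)$}~\cite{Chaitin}. We fix one.

\item[(F2)] \emph{If $q>0$ and $r$ are rational, then $q\Omega+r$ is random.} Indeed, pulling back a Martin-L\"of test along $x\mapsto qx+r$ multiplies measures by the constant $1/q$. So a test covering $q\Omega+r$ would give, after a shift of its levels, a test covering~$\Omega$.

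\item[(F3)] \emph{The domain of an optimal machine $U$ is undecidable.} This is Berry's paradox. Otherwise we could compute from $k$ a string $x_k$ with $K_U(x_k)>2k$. Comparing $U$ with the machine $0^k1\mapsto x_k$ would give $2k<k+O(1)$ for all~$k$.
\end{itemize}

Each machine $M$ comes with a computable enumeration of its domain, in which finitely many strings appear at each stage. Let $\Omega_M[s]$ be the sum of $2^{-|p|}$ over the strings $p$ that have appeared by stage~$s$. These rationals are non-decreasing in $s$ and converge to~$\Omega_M$.

\subsection{No uniform construction of optimal machines}\label{sec:main}

\begin{restateA}
No partial computable function $f$ has the following property: for every index $e$ of a random left-c.e.\ real $\alpha\in[0,1]$, the value $f(e)$ is defined, $M_{f(e)}$ is optimal, and $\Omega_{M_{f(e)}}=\alpha$.
\end{restateA}

\begin{proof}
We first define the intervals and the candidates for $\alpha$. None of this depends on~$f$.

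\medskip
\noindent\textit{Construction.} Take a computable sequence of rationals $0=w_0<w_1<\cdots$ with limit $\Omega$, and slow it down by setting
\[
a_0=0,\qquad a_{n+1}=\min\Bigl(w_{n+1},\ a_n+\frac1{n+1}\Bigr).
\]
Since $a_n\leq w_n<w_{n+1}$, the sequence $(a_n)$ is strictly increasing. Since the harmonic series diverges, $a_n=w_n$ infinitely often, so $a_n\to\Omega$. Let $I_n$ be the open interval $(a_n,a_{n+1})$, and let $d_n\leq 1/(n+1)$ be its length. A machine $M$ \emph{visits} $I_n$ if $\Omega_M[s]\in I_n$ for some~$s$.

For $V\subseteq\N$, define
\[
\alpha(V)=
\begin{cases}
a_n+d_n\Omega & \text{if $n$ is the least number not in $V$,}\\
\Omega & \text{if $V=\N$.}
\end{cases}
\]
By (F1) and (F2), $\alpha(V)$ is always a random real in $(0,1)$. In the first case it lies in~$I_n$.

\medskip
\noindent\textit{Verification.}

\begin{claim}\label{cl:index}
From an index of a c.e.\ set $V$ one can compute a left-c.e.\ index of $\alpha(V)$.
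\end{claim}

\begin{proof}
Let $n(s)$ be the least number not enumerated into $V$ by stage $s$, and put
\[
\alpha_s=a_{n(s)}+d_{n(s)}\,a_s\in[a_{n(s)},a_{n(s)+1}).
\]
This rational increases both when $n(s)$ stays the same and when $n(s)$ goes up. If $V\neq\N$, then $n(s)$ settles on the least number outside $V$. If $V=\N$, then $n(s)\to\infty$. In both cases $\alpha_s\to\alpha(V)$.
\end{proof}

\begin{claim}\label{cl:miss}
An optimal machine fails to visit infinitely many of the intervals $I_n$.
\end{claim}

\begin{proof}
Suppose that $M$ visits $I_n$ for every $n\geq N$, and let $s_n$ be the first stage at which it does so. The sequence $(s_n)_{n\geq N}$ is computable and strictly increasing. If a string $p$ appears in $\dom(M)$ after stage $s_n$, then it appears at a stage in $(s_m,s_{m+1}]$ for some $m\geq n$. Hence
\[
2^{-|p|}\leq\Omega_M[s_{m+1}]-\Omega_M[s_m]<a_{m+2}-a_m\leq\frac{2}{n+1}.
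\]
This is impossible for $n=\max(N,2^{|p|+1})$. So, for this $n$, we have $p\in\dom(M)$ exactly when $p$ has appeared by stage $s_n$. Thus $\dom(M)$ is decidable, and $M$ is not optimal by~(F3).
\end{proof}

Now suppose that $f$ has the stated property. The sets
\[
V_e=\{n : f(e)\text{ is defined and }M_{f(e)}\text{ visits }I_n\}
\]
are c.e.\ uniformly in $e$. By Claim~\ref{cl:index} and the recursion theorem, some $e$ is an index of $\alpha(V_e)$. This real is random and lies in $(0,1)$, so $f(e)$ is defined and $M=M_{f(e)}$ is an optimal machine with $\Omega_M=\alpha(V_e)$. By Claim~\ref{cl:miss} there is a least $n$ such that $M$ does not visit $I_n$. Then
\[
\lim_s\Omega_M[s]=\alpha(V_e)=a_n+d_n\Omega\in I_n.
\]
As $I_n$ is open, $M$ visits $I_n$ after all, a contradiction.
\end{proof}

\begin{remark*}
Optimality entered only through (F3). The theorem therefore remains true with ``is optimal'' replaced by ``has undecidable domain''.
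\end{remark*}

\subsection{No construction in the limit}\label{sec:limit}

The same argument defeats an algorithm that may revise its answer finitely many times.

\begin{theorem}\label{thm:limit}
No partial computable function $g$ has the following property: for every index $e$ of a random left-c.e.\ real $\alpha\in[0,1]$, there is an optimal machine $M_i$ with $\Omega_{M_i}=\alpha$ such that $g(e,t)=i$ for all sufficiently large~$t$.
\end{theorem}

\begin{proof}
Given such a $g$, use the uniformly c.e.\ sets
\[
V_e=\{n : \text{for some $t\geq n$, $g(e,t)$ is defined and $M_{g(e,t)}$ visits $I_n$}\}.
\]
As before, some $e$ is an index of $\alpha(V_e)$. So there are $i$ and $t_0$ such that $g(e,t)=i$ for all $t\geq t_0$, the machine $M_i$ is optimal, and $\Omega_{M_i}=\alpha(V_e)$. If $V_e=\N$, then $M_i$ visits $I_n$ for every $n\geq t_0$, against Claim~\ref{cl:miss}. Otherwise let $n$ be the least number outside $V_e$. Then $\Omega_{M_i}\in I_n$, so $M_i$ visits $I_n$, and $t=\max(n,t_0)$ shows that $n\in V_e$, a contradiction.
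\end{proof}

Every partial $\emptyset'$-computable function is, on its domain, the limit of a computable function. So Theorem~\ref{thm:main} holds for partial $\emptyset'$-computable $f$. The layerwise version \cite[Theorem 2.1]{BCH} follows too. There one asks that $g(e,t)$ take one and the same correct value whenever $\alpha$ avoids level $t$ of a fixed Martin-L\"of test, and a random real avoids all but finitely many levels.

\section{Differences of Left-c.e.\ Reals}

Here we use one more known fact, due to Demuth~\cite{Demuth}; a proof is given in \cite[Section~3]{BS}.

\begin{itemize}
\item[(F4)] \emph{The sum of a random left-c.e.\ real and any left-c.e.\ real is random.}
\end{itemize}

\begin{restateB}
No partial computable function $f$ has the following property: for every index $e$ of a random left-c.e.\ real $\alpha\in[0,1]$, the value $f(e)$ is defined and is an index of a left-c.e.\ real $\beta$ for which $\alpha-\beta$ is neither left-c.e.\ nor right-c.e.
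\end{restateB}

\begin{proof}
Suppose that $f$ has this property. By (F2) we may assume that $\Omega<1/2$. Let $a_n$ and $d_n$ be as in Section~\ref{sec:main}. As in \cite{BCH}, we let $\alpha$ copy the growth of $\beta$. We do so in rounds, with round $n$ lasting until $\beta$ has grown by $d_n$. These rounds come from the Ku\v{c}era--Slaman argument~\cite{KS}, as presented in \cite[Section~5]{BS}. We also add a small multiple of $\Omega$, which keeps $\alpha$ random if some round never ends.

\medskip
\noindent\textit{Construction.} Fix $e$, and write $\beta_j$ for the $j$th rational output by the program $f(e)$, which may be undefined. Let $b_s$ be the maximum of $0$ and of those differences $\beta_j-\beta_0$, $j\leq s$, that are computed from $e$ within $s$ steps. Then $(b_s)$ is a total computable non-decreasing sequence with $b_0=0$. Call its limit $b\in[0,\infty]$. If $f(e)$ is an index of a real $\beta$, then $b=\beta-\beta_0$.

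Put $s_0=0$, and let $s_{n+1}$ be the least $s$ with $b_s-b_{s_n}\geq d_n$, if there is one. Round $n$ consists of the stages from $s_n$ up to but not including $s_{n+1}$, or of all stages from $s_n$ on if $s_{n+1}$ does not exist. Let $c_n=\frac12-2^{-n-1}$. For $s$ in round $n$, set
\[
\alpha_s=\bigl(a_n+b_s-b_{s_n}\bigr)+\bigl(c_n+2^{-n-2}a_s\bigr).
\]

\medskip
\noindent\textit{Verification.} During round $n$, the two brackets are non-decreasing and lie in $[a_n,a_{n+1})$ and $[c_n,c_{n+1})$ respectively. So $(\alpha_s)$ is non-decreasing, with a limit $\alpha\in[0,1]$. The sequence is total and computable uniformly in $e$. By the recursion theorem, we can choose $e$ to be an index of the sequence built from~$e$. There are two cases.

\begin{itemize}
\item \emph{Some round $n$ never ends.} Then $b$ is finite and $\alpha=b+2^{-n-2}\Omega+r$ for a rational $r$. This real is random by (F2) and (F4), so $f(e)$ is an index of a real $\beta=b+\beta_0$. But then $\alpha-\beta=2^{-n-2}\Omega+r-\beta_0$ is left-c.e.

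\item \emph{Every round ends.} Then $\alpha=\Omega+\frac12$ is random, so $f(e)$ is an index of a real $\beta=b+\beta_0$. In particular $b$ is finite, and
\[
b-\Omega=\sum_n\bigl(b_{s_{n+1}}-b_{s_n}-d_n\bigr)
\]
is the sum of a computable series of non-negative rationals. Thus $b-\Omega$ is left-c.e., and $\alpha-\beta=\frac12-\beta_0-(b-\Omega)$ is right-c.e.
\end{itemize}
Both cases contradict the assumption on~$f$.
\end{proof}

\end{document}
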